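\documentclass{amsart}
\usepackage{fullpage}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\gap}{\operatorname{gap}}

\title{Optimal distortion, signatures, and feature maps for persistence diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A time-varying persistence diagram can be vectorized by sending each diagram to a Hilbert space and taking the signature of the resulting path. Giusti and Lee did this with a Lipschitz and injective feature map for bounded diagrams, but injectivity gives no lower bound on the distance between features. We construct a Lipschitz feature map on all finite diagrams which shrinks the $1$-Wasserstein distance between diagrams with at most $n$ points by a factor of only $O(\sqrt n)$, and which has $O(n)$ nonzero coordinates. A second construction has distortion $O(\sqrt n)$ for the bottleneck distance. Both orders are optimal; the previous bound was $O(n^5)$. The first construction also gives the optimal distortion into every $L_q$ with $1\le q<\infty$. For $q=1$ this is of order $\log n$, which, together with a lower bound of Gartland and Ostrovskii, settles Indyk's problem on the earth mover's distance between $n$-point subsets of the plane. Finally, we compose with the signature to obtain a stable, universal and characteristic feature map for paths of unbounded diagrams, with a quantitative inverse.
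\end{abstract}

\maketitle

\section{Introduction}

When a system with many interacting parts evolves, its shape can be recorded as a path of persistence diagrams. Statistical methods are seldom applied to such a path directly. Instead, a \emph{feature map} replaces each diagram by a vector, and the analysis takes place among the vectors. Its conclusions describe the original system only as far as the feature map respects the distances between diagrams.

Giusti and Lee~\cite{GL} developed this approach in two stages. They first embedded diagrams isometrically into a Lipschitz-free space, where the path signature is universal and characteristic. Since kernel methods call for a Hilbert space, they then introduced the \emph{moment map}, proved that it is Lipschitz and injective on finite persistence measures supported in a fixed square, and composed it with the signature.

The passage to a Hilbert space is where metric information is lost. An injective Lipschitz map may send distant diagrams to nearly equal vectors, and some loss is unavoidable as the number of points grows~\cite{CB}. In this article, we determine how much must be lost for the $1$-Wasserstein and bottleneck distances, and we construct feature maps which lose no more.

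\subsection{Contributions and Outline}

We write $W_p$ for the partial $p$-Wasserstein distance and $\cD_n$ for the diagrams with at most $n$ points. Section~\ref{sec:prelim} fixes notation and states a counting lemma which is used throughout. Our contributions are the following.

\begin{itemize}
\item In Section~\ref{sec:w1}, we construct a single map $\Phi$ from finite diagrams to $\ell_2$, with no restriction on their size or support, such that
\[
\frac{W_1(D,D')}{C\sqrt{|D|+|D'|}}\le\|\Phi(D)-\Phi(D')\|_2\le C\,W_1(D,D')
\]
for an absolute constant $C$ (Theorem~\ref{thm:w1}). The vector $\Phi(D)$ has $O(|D|)$ nonzero coordinates. After adding linear coordinates, $\Phi$ is Lipschitz and injective on all persistence measures of finite total persistence (Corollary~\ref{cor:measures}). This strengthens the theorem of~\cite{GL} on the existence of a stable injective feature map.

\item In Section~\ref{sec:bottleneck}, we construct a map with distortion $O(\sqrt n)$ on $(\cD_n,W_\infty)$ (Theorem~\ref{thm:bottleneck}).

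\item In Section~\ref{sec:optimal}, we show that both orders are optimal. Moreover, the least distortion of $(\cD_n,W_1)$ in $L_q$ has order $\log n$ for $q=1$, order $n^{1-1/q}$ for $1<q\le2$, and order $\sqrt n$ for $2\le q<\infty$ (Theorem~\ref{thm:optimal}). The case $q=1$ answers a question of Indyk (Corollary~\ref{cor:indyk}). For $1<p<\infty$ we improve the known bounds, for instance to $O(\sqrt n\log n)$ for $W_2$, but we do not determine the optimal order.

\item In Section~\ref{sec:paths}, we obtain a Hilbert-valued signature for paths of unbounded diagrams. It is universal, characteristic, and Lipschitz for the uniform distance, and it satisfies an inverse estimate (Theorem~\ref{thm:signature}).
\end{itemize}

\subsection{Previous and Related Work}

Carri\`ere and Bauer~\cite{CB} showed that the distortion of a Hilbert-valued feature map must grow with the number of points, and that finite-dimensional targets do not suffice. Bate and Garc\'ia Pulido~\cite{BGP}, building on Almgren's embedding of unordered tuples, proved that $(\cD_n,W_2)$ embeds into Hilbert space with distortion $O(n^{9/2})$. Comparing norms turns this into $O(n^5)$ for $W_1$ and $W_\infty$. These are the best bi-Lipschitz bounds for diagrams that we know of. For unordered tuples without a diagonal, Dym et al.~\cite{Dym} obtain $O(n^2)$ for $W_2$ by sorting. Coarse and uniform embeddings of $\cD_n$ are constructed by Mitra and Virk~\cite{MV} and by Bagchi et al.~\cite{TEMPLE}. Injective Lipschitz maps on large spaces of diagrams, without a bi-Lipschitz bound, appear in~\cite{Bub,BR}.\medskip

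For embeddings into $L_1$, the sliced Wasserstein distance of Carri\`ere, Cuturi and Oudot~\cite{CCO} has distortion $O(n^2)$ on $(\cD_n,W_1)$. The multiscale embeddings of Charikar~\cite{Cha} and Indyk and Thaper~\cite{IT} have distortion logarithmic in the size of an ambient grid. Indyk~\cite[Problem 2.17]{MN} asked for the least $L_1$-distortion of the matching distance on arbitrary $n$-point subsets of the plane. Backurs and Indyk~\cite{BI} obtained $O(\log n)$ with the quasi-normed target $\ell_{1-\epsilon}$. Improving on Naor and Schechtman~\cite{NS}, Gartland and Ostrovskii~\cite{GO} recently proved the lower bound $\Omega(\log n)$ for $L_1$. We supply the matching upper bound.\medskip

Several of our tools are borrowed. Multiscale hat functions are used for diagrams in~\cite{TEMPLE,BR}. We select scales with a truncated form of the distance to a measure of Chazal, Cohen-Steiner and M\'erigot~\cite{CCM}, whose stability we estimate with Stone's cone argument~\cite{Stone}. Indexing scales by mass is in the spirit of measured descent~\cite{KLMN}. The bottleneck map rests on the classical bound for Hellinger distance by Fisher information.

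\section{Persistence Diagrams and Distortion}
\label{sec:prelim}

\subsection{Diagrams and Measures}
We rotate the plane so that the diagonal is horizontal. Thus $h(x)$ is the second coordinate of $x\in\R^2$, and
\[
\Omega\coloneqq\{h\ge0\},\qquad\Delta\coloneqq\{h=0\}.
\]
A \emph{diagram} is a finite multiset in $\Omega-\Delta$, which we identify with its counting measure. Points are counted with multiplicity, and mass on $\Delta$ is ignored. Given diagrams $D,D'$ and $N=|D|+|D'|$, list them as $(x_i),(x_i')\in\Omega^N$ by adding points of $\Delta$. For $1\le p\le\infty$, the distance $W_p(D,D')$ is the minimum of $\|(|x_i-x_i'|)_i\|_p$ over all such lists.

Let $\cM$ be the space of positive Radon measures on $\Omega-\Delta$ with $\int h\,d\mu<\infty$, equipped with the partial transport distance $W_1$~\cite{DL}. Its finitely supported elements, which we call \emph{weighted diagrams}, are dense. Kantorovich--Rubinstein duality~\cite{DL,GL} states that
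\begin{equation}\label{eq:duality}
W_1(\mu,\mu')=\sup\Big\{\int f\,d(\mu-\mu')\,:\,f:\R^2\to\R\text{ is $1$-Lipschitz and vanishes on }\{h\le0\}\Big\}.
\end{equation}

The \emph{distortion} of an injective map is the product of its Lipschitz constant and that of its inverse. We write $c_q(Z)$ for the infimal distortion of maps from a metric space $Z$ to $L_q[0,1]$. Balls $B(x,t)$ are closed. The letter $C$ denotes absolute constants and $C_q$ denotes constants depending only on $q$; both may change from line to line.

\subsection{Nodes and Dispersion}
A \emph{node} is a pair $(k,z)$ with $k\in\Z$ and $z\in2^k\Z^2$. Its hat function is
\[
\varphi_{k,z}(x)\coloneqq\varphi(2^{-k}(x-z)),\qquad\varphi(s,t)\coloneqq(1-|s|)_+(1-|t|)_+,
\]
and its \emph{box} is the open square where $\varphi_{k,z}>0$. We have $\sum_zA(z)\varphi_{k,z}=A$ for every affine function $A$. For a finite multiset $D\subset\R^2$, the \emph{dispersion} at a node is
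\[
T_{k,z}\coloneqq2^{-k}\min_{c\in\R^2}\sum_{x\in D\cap B(z,3000\cdot2^k)}|x-c|.
\]
The next lemma counts nodes over all scales at once. It is proved in Appendix~\ref{apx:counting}.

\begin{lemma}\label{lem:counting}
For every $t>0$, at most $C|D|/t$ nodes satisfy $T_{k,z}\ge t$.
\end{lemma}

\section{A Feature Map for the $1$-Wasserstein Distance}
\label{sec:w1}

Integrating a diagram against $2^k\varphi_{k,z}$ for all nodes does not give a Lipschitz map, because a moving point is recorded at infinitely many scales. We will let a point report only at those scales where the mass around it grows by a fixed factor, and then recover the omitted scales by interpolation.

\subsection{The Profile of a Point}
Let $m_j\coloneqq(3/2)^j$ for $j\ge0$. The \emph{profile} of $x\in\Omega$ in a weighted diagram $\mu$ is the sequence
\[
\rho_j(x)=\rho_j^\mu(x)\coloneqq\int_0^{h(x)}\Big(1-\frac{\mu(B(x,t))}{m_j}\Big)_+dt.
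\]
This is the mean distance from $x$ to the nearest $m_j$ units of mass, where $\Delta$ is regarded as having infinite mass.

\begin{lemma}\label{lem:profile}
The profile has the following properties.
\begin{enumerate}
\item The value $\rho_j(x)$ is $1$-Lipschitz in $x$, nondecreasing in $j$, and tends to $h(x)$ as $j\to\infty$.
\item If $\rho_j(x)>t$, then $\mu(B(x,t))<m_j$. If $t>0$ and $2\rho_j(x)\le t\le h(x)$, then $\mu(B(x,t))\ge m_j/2$.
\item Suppose $\mu$ is a diagram, $x,y\in\mu$, and $0<d=|x-y|\le\min\{h(x),h(y)\}$. Then for some $j$, one of $\rho_j(x),\rho_j(y)$ lies in $[d/8,3d/2]$.
\item Let $\mu=\nu+a\delta_y$ and $\mu'=\nu+a\delta_{y'}$, where $\nu$ is a weighted diagram, $a>0$ and $y,y'\in\Omega$. Put $\epsilon=a|y-y'|$ and $\tau_j=|\rho_j^\mu-\rho_j^{\mu'}|$. Then $\tau_j\le\epsilon/m_j$ and $\int\tau_j\,d\nu\le6\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $e=|x-x'|$, then $B(x',t+e)\supset B(x,t)$ and $h(x')\le h(x)+e$, so $\rho_j(x')\le\rho_j(x)+e$. The rest of (1) is immediate, and (2) holds because the integrand is nonincreasing and at most $1$.

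For (3), the open balls of radius $d/2$ about $x$ and $y$ are disjoint. Say the one about $x$ has the smaller mass $M\ge1$, and choose $j$ with $4M/3<m_j\le2M$. Then $\mu(B(x,3d/2))\ge m_j$, so $\rho_j(x)\le3d/2$. Also, $\rho_j(x)\ge(d/2)(1-M/m_j)\ge d/8$.

For (4), the two integrands at $x$ differ by at most $a/m_j$. They differ only when $t$ lies between $|x-y|$ and $|x-y'|$ and $\nu(B(x,t))<m_j$. Hence
\[
\tau_j(x)\le\frac a{m_j}\,\mathrm{length}\{v\in[y,y']\,:\,x\in E_v\},\qquad E_v\coloneqq\{x\,:\,\nu(B(x,|x-v|))<m_j\}.
\]
It remains to show that $\nu(E_v)\le6m_j$. Cover the plane by six closed sectors of angle $\pi/3$ with apex $v$. If $x$ is the farthest atom of $\nu$ in $E_v$ within a sector, then all the other such atoms lie in $B(x,|x-v|)$. Their total mass, including $x$, is therefore less than $m_j$.
\end{proof}

\subsection{Definition of the Features}
Fix a Lipschitz function $\chi:[0,\infty)\to[0,1]$ which equals $1$ on $[32,64]$ and vanishes outside $(16,128)$. Let $\theta(t)=\min\{1,(2-t)_+\}$. For $k\in\Z$ and $j\ge0$, set
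\[
\omega_k(x)\coloneqq\sup_{i\ge0}\chi(2^{-k}\rho_i(x)),\qquad
\eta_{j,k}(x)\coloneqq\theta(2^{-k}\rho_j(x))-\theta(2^{-k}\rho_{j+1}(x)).
\]
For each $x$, only finitely many $\omega_k(x)$ are nonzero. We have $\eta_{j,k}\ge0$ and $\sum_j\eta_{j,k}\le1$. We say that $x$ has \emph{type} $(j,k)$ if $\eta_{j,k}(x)\omega_k(x)\ne0$. With $r=2^k$, this implies
\begin{equation}\label{eq:type}
\rho_j(x)<2r,\qquad\rho_{j+1}(x)>r,\qquad16r<\rho_i(x)<128r\quad\text{for some }i>j.
\end{equation}
In particular $r<\rho_{j+1}(x)<128r$, so for given $x$ and $j$ there are at most seven such $k$.

Put $\omega_{\pm\infty}=1$, and define
\[
\pi_{k,l}\coloneqq\omega_k\,\omega_l\prod_{k<s<l}(1-\omega_s)\quad(-\infty\le k<l\le\infty),\qquad\pi_{k,k}\coloneqq\omega_k\quad(k\in\Z).
\]
If each scale $s$ is selected independently with probability $\omega_s$, then $\pi_{k,l}$ is the probability that $k<l$ are consecutive selected scales. Thus $\sum_{l>k}\pi_{k,l}=\omega_k$ and $\sum_{k<l}\pi_{k,l}=\omega_l$, where these sums include the infinite indices. We add a single formal node $(\infty,*)$ with $\varphi_{\infty,*}=1$.

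\begin{definition}
Let $\alpha=(k,z,l,w)$ range over pairs of nodes $(k,z),(l,w)$ with $k\in\Z$ and $k\le l\le\infty$. For a weighted diagram $\mu$, define
\[
\Psi_j^\mu(x)_\alpha\coloneqq2^k\,\eta_{j,k}(x)\,\pi_{k,l}(x)\,\varphi_{k,z}(x)\,\varphi_{l,w}(x),\qquad F_j(\mu)\coloneqq\int\Psi_j^\mu\,d\mu.
\]
The feature maps are $F\coloneqq(F_j)_{j\ge0}$ and $\Phi\coloneqq((j+1)^{-3}F_j)_{j\ge0}$.
\end{definition}

Each coordinate receives contributions from a limited amount of mass. Indeed, a box at scale $k$ is covered by nine squares of diameter less than $2^k$, so \eqref{eq:type} and Lemma~\ref{lem:profile}(2) give
\begin{equation}\label{eq:mass}
\mu\{x\,:\,\Psi_j^\mu(x)_\alpha\ne0\}\le9m_{j+1}.
\end{equation}

\subsection{Sparsity and Inverse Stability}

\begin{proposition}\label{prop:sparse}
For a diagram $D$, the vector $F_j(D)$ has at most $C|D|/m_j$ nonzero coordinates. In particular, $F_j(D)=0$ when $m_j>C|D|$.
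\end{proposition}

\begin{proof}
First, we show that a node $(k,z)$ accounts for at most $C$ nonzero coordinates. Let $l_0$ be the least integer $l\ge k+3$, if there is one, such that $\omega_l(x)>0$ for some $x\in D$ in the box of $(k,z)$. The box has diameter less than $2^{l_0}$, so there is an $i$ with $2^{-l_0}\rho_i(x')\in[8,256]$ for every $x'\in D$ in the box. Each such $x'$ has $\omega_s(x')=1$ for some $s$ with $|s-l_0|\le2$, and hence $\pi_{k,l}(x')=0$ for $l>l_0+2$. Only the values $l\in\{k,k+1,k+2,l_0,l_0+1,l_0+2,\infty\}$ can occur, and each allows at most $C$ choices of $w$.

Next, we count the nodes $(k,z)$ whose box contains a point $x\in D$ of type $(j,k)$. Take $r$ and $i$ as in \eqref{eq:type}. Since $h(x)>16r$, the ball $B(x,4r)$ contains at least $m_j/2$ points. There are three cases.

Suppose $h(x)\le256r$. Then the points $y$ of $B(x,4r)$ satisfy $12r\le h(y)\le260r$ and $|y-z|\le6r$. A given $y$ satisfies these conditions for at most $C$ nodes, so this case accounts for at most $C|D|/m_j$ nodes.

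Suppose $B(x,8r)$ contains at least $m_i/4$ points. These points $y$ satisfy $8r<\rho_i(y)<136r$ and $|y-z|\le10r$. By the same argument, this case accounts for at most $\sum_{i>j}C|D|/m_i\le C|D|/m_j$ nodes.

Otherwise, Lemma~\ref{lem:profile}(2) shows that $B(x,256r)$ contains at least $m_i/2$ points, of which at least $m_i/4$ lie outside $B(x,8r)$. Pairing them with points of $B(x,4r)$ produces at least $m_j/4$ disjoint pairs, each at distance at least $4r$. Thus $T_{k,z}\ge m_j$, and Lemma~\ref{lem:counting} applies.
\end{proof}

\begin{proposition}\label{prop:lower}
For diagrams $D,D'$, we have $W_1(D,D')\le C\|F(D)-F(D')\|_1$.
\end{proposition}

\begin{proof}
Let $f$ be as in \eqref{eq:duality}. We will express $\int f\,d(D-D')$ as a combination of the coordinates of $F(D)-F(D')$ with bounded coefficients. All weights attached to a point are computed in its own diagram.

Fix a node $(l,w)$ with $l$ finite. Call $(x,k)$ \emph{attached} if $x\in D$, $-\infty\le k<l$, and $\pi_{k,l}(x)\varphi_{l,w}(x)>0$. Let $c$ be the point of an attached pair with least $k$, or let $c=w$ if there is no such pair. We claim that every attached pair satisfies
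\begin{equation}\label{eq:cone}
|x-c|\le512\cdot2^k,
\end{equation}
where $2^{-\infty}=0$. Suppose $d=|x-c|>0$. Both points lie in the box, so $d<3\cdot2^l$, and both have height greater than $16\cdot2^l$ since $\omega_l>0$. By Lemma~\ref{lem:profile}(3), one of them has some $\rho_j\in[d/8,3d/2]$. Choose $s$ with $2^{-s}\rho_j\in[32,64]$. Then $\omega_s=1$ at that point, and $2^s\le3d/64<2^l$. Neither point has $\omega_s=1$ with $k<s<l$, by the definition of $\pi$ and the choice of $c$. Hence $s\le k$, and $d\le8\cdot64\cdot2^s$ proves \eqref{eq:cone}.

Define $c'$ in the same way from $D'$. Let $A_{l,w}$ be a $1$-Lipschitz affine function which agrees with $f$ at both $c$ and $c'$.

Set $u_k=\sum_zf(z)\varphi_{k,z}$ for $k\in\Z$, and set $u_{-\infty}=f$ and $u_\infty=0$. Let $x$ be a point of $D$ or $D'$. Telescoping along the selected scales and taking expectations gives $f=\sum_{k<l}\pi_{k,l}(u_k-u_l)$ at $x$. Here $\pi_{-\infty,\infty}(x)=0$, since some $\omega_s(x)$ equals $1$. Inserting $\sum_w\varphi_{l,w}=1$, we find that at $x$,
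\[
f=\sum_{l\in\Z}\sum_w\varphi_{l,w}\Big[\sum_{-\infty\le k<l}\pi_{k,l}(u_k-A_{l,w})-\pi_{l,l}(u_l-A_{l,w})\Big]+\sum_{k\in\Z}\pi_{k,\infty}u_k.
\]
The terms with $k=-\infty$ vanish by \eqref{eq:cone}. For finite $k$, we have $u_k-A_{l,w}=\sum_z(f-A_{l,w})(z)\varphi_{k,z}$. Furthermore, $\sum_j\eta_{j,k}(x)=1$ whenever $\omega_k(x)>0$, because $\rho_0(x)=0$ and $h(x)>16\cdot2^k$. Summing over the points of each diagram gives
\[
\int f\,d(D-D')=\sum_{j,\alpha}a_\alpha\big(F_j(D)-F_j(D')\big)_\alpha,\qquad
2^ka_\alpha=\begin{cases}(f-A_{l,w})(z)&k<l<\infty,\\-(f-A_{l,w})(z)&k=l,\\f(z)&l=\infty.\end{cases}
\]

It remains to bound $a_\alpha$ when some point $x$, say of $D$, contributes to the coordinate $\alpha$. If $l$ is finite, then $|z-c|\le514\cdot2^k$: this follows from \eqref{eq:cone} when $k<l$, and from the size of the box when $k=l$. Since $f-A_{l,w}$ is $2$-Lipschitz and vanishes at $c$, we get $|a_\alpha|\le C$. If $l=\infty$, then no $s>k$ has $\omega_s(x)=1$. Hence $\rho_j(x)\le64\cdot2^k$ for every $j$, so $h(x)\le64\cdot2^k$ and $|a_\alpha|\le66$.
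\end{proof}

\subsection{Stability}
We first compare the contributions of two points with similar profiles.

\begin{lemma}\label{lem:local}
Let $\mu,\mu'$ be weighted diagrams, let $x,x'\in\Omega$, and put $\tau_i=|\rho_i^\mu(x)-\rho_i^{\mu'}(x')|$. For each $j$,
\begin{equation}\label{eq:local1}
\|\Psi_j^\mu(x)-\Psi_j^{\mu'}(x')\|_1\le C\big(|x-x'|+\sup_i\tau_i\big).
\end{equation}
If $x=x'$, then also
\begin{equation}\label{eq:local2}
\sum_j\|\Psi_j^\mu(x)-\Psi_j^{\mu'}(x)\|_1\le C\sum_i\tau_i.
\end{equation}
\end{lemma}

\begin{proof}
Primes denote the weights of $x'$ in $\mu'$. Coupling the two random selections of scales gives
\[
\Pi_k\coloneqq\sum_{l\ge k}|\pi_{k,l}-\pi'_{k,l}|\le3\sum_{s\ge k}|\omega_s-\omega'_s|.
\]
Let $K_j$ be the set of at most fourteen $k$ for which $x$ or $x'$ has type $(j,k)$. We change one factor of $\Psi_j$ at a time, using $\sum_{l\ge k}\pi_{k,l}\le2$ and $\sum_z|\varphi_{k,z}(x)-\varphi_{k,z}(x')|\le C2^{-k}|x-x'|$. This yields
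\[
\|\Psi_j^\mu(x)-\Psi_j^{\mu'}(x')\|_1\le C\sum_{k\in K_j}\big(|x-x'|+\tau_j+\tau_{j+1}+\eta_{j,k}2^k\Pi_k\big).
\]
Since $|\omega_s-\omega'_s|\le C2^{-s}\sup_i\tau_i$, we have $2^k\Pi_k\le C\sup_i\tau_i$, which proves \eqref{eq:local1}. For \eqref{eq:local2}, we use $\sum_j\eta_{j,k}\le1$ and
\[
\sum_k2^k\Pi_k\le6\sum_s2^s|\omega_s-\omega'_s|\le6\sum_i\sum_s2^s|\chi(2^{-s}\rho_i)-\chi(2^{-s}\rho_i')|\le C\sum_i\tau_i.
\]
The last step holds because, for each $i$, at most six values of $s$ contribute.
\end{proof}

\begin{proposition}\label{prop:upper}
For diagrams with $N=|D|+|D'|\ge1$, we have $\|F(D)-F(D')\|_1\le C\log(2N)\,W_1(D,D')$. For weighted diagrams and $1<q<\infty$, we have $\|F_j(\mu)-F_j(\mu')\|_q\le C_q(j+1)W_1(\mu,\mu')$.
\end{proposition}

\begin{proof}
We carry out an optimal transport one atom at a time. It is therefore enough to treat $\mu=\nu+a\delta_y$ and $\mu'=\nu+a\delta_{y'}$ with $a\le1$, and to prove the bounds with $\epsilon=a|y-y'|$ in place of $W_1$. In the first assertion, $a=1$ and both measures are diagrams with at most $N$ points. Write
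\[
F_j(\mu)-F_j(\mu')=a\big(\Psi_j^\mu(y)-\Psi_j^{\mu'}(y')\big)+\int G_j\,d\nu,\qquad G_j\coloneqq\Psi_j^\mu-\Psi_j^{\mu'}.
\]
By Lemma~\ref{lem:profile}(1) and (4), the two profiles in the first term differ by at most $2|y-y'|$. By \eqref{eq:local1}, this term has $\ell_1$ norm at most $C\epsilon$.

For diagrams, the entries of $\Psi_j$ are nonnegative, so Proposition~\ref{prop:sparse} shows that the first term vanishes for $j>C\log(2N)$. With $\tau_i$ as in Lemma~\ref{lem:profile}(4), inequality \eqref{eq:local2} gives
\[
\sum_j\int\|G_j\|_1\,d\nu\le C\sum_i\int\tau_i\,d\nu\le C\epsilon\sum_i\min\{6,N/m_i\}\le C\epsilon\log(2N).
\]
This proves the first assertion.

For the second, let $\kappa=(1-1/q)/(j+1)$, and define $s\in(1,q]$ by $1-1/s=\kappa$. Lemma~\ref{lem:profile}(4) gives $\|\tau_i\|_{L_s(\nu)}\le6\epsilon m_i^{-\kappa}$. We apply H\"older's inequality in each coordinate, using \eqref{eq:mass} for both $\mu$ and $\mu'$, and then apply \eqref{eq:local2}:
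\[
\Big\|\int G_j\,d\nu\Big\|_s\le(18m_{j+1})^\kappa\Big(\int\|G_j\|_s^s\,d\nu\Big)^{1/s}\le Cm_j^\kappa\sum_i\|\tau_i\|_{L_s(\nu)}\le Cm_j^\kappa\frac\epsilon\kappa.
\]
Since $m_j^\kappa\le3/2$ and $\|\cdot\|_q\le\|\cdot\|_s$, the result follows.
\end{proof}

The three propositions together give our main result.

\begin{theorem}\label{thm:w1}
Let $D,D'$ be diagrams with $N=|D|+|D'|\ge1$. Then
\[
C^{-1}W_1(D,D')\le\|F(D)-F(D')\|_1\le C\log(2N)\,W_1(D,D'),
\]
and for every $1<q<\infty$,
\[
\frac{W_1(D,D')}{C_qN^{1-1/q}}\le\|\Phi(D)-\Phi(D')\|_q\le C_qW_1(D,D').
\]
The vectors $F(D)$ and $\Phi(D)$ have at most $C|D|$ nonzero coordinates.
\end{theorem}

\begin{proof}
The upper bounds follow from Proposition~\ref{prop:upper}, since $\sum_j(j+1)^{-2}<\infty$. The count of coordinates follows from Proposition~\ref{prop:sparse}. Finally, Propositions~\ref{prop:sparse} and~\ref{prop:lower} and H\"older's inequality give
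\[
W_1(D,D')\le C\sum_j\|F_j(D)-F_j(D')\|_1\le C\sum_j\Big(\frac N{m_j}\Big)^{1-1/q}(j+1)^3\,\|\Phi(D)-\Phi(D')\|_q,
\]
and the series converges because $m_j$ grows geometrically.
\end{proof}

\begin{corollary}\label{cor:measures}
There is an injective $1$-Lipschitz map $\overline\Phi:(\cM,W_1)\to\ell_2$ with $\overline\Phi(0)=0$ such that $W_1(D,D')\le C\sqrt n\,\|\overline\Phi(D)-\overline\Phi(D')\|_2$ for all $n$ and all $D,D'\in\cD_n$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:upper} and density, $\Phi$ extends to a Lipschitz map $\cM\to\ell_2$. Enumerate as $g_1,g_2,\ldots$ the functions $2^{k-1}\varphi_{k,z}$ with support in $\Omega-\Delta$, and append the coordinates $2^{-i}\int g_i\,d\mu$. These form a $1$-Lipschitz map by \eqref{eq:duality}. They determine $\mu$, because a continuous function with compact support in $\Omega-\Delta$ is the uniform limit of its bilinear interpolants. Now divide by a constant.
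\end{proof}

\section{A Feature Map for the Bottleneck Distance}
\label{sec:bottleneck}

For the bottleneck distance, we round a diagram at random to a grid and record the square root of the law of the result. Two distant diagrams have no rounding in common, which gives a lower bound. For the upper bound, we must choose the randomness so that the laws vary slowly, even after summing over all grid sizes.

\subsection{Random Rounding}
Let $\beta$ be the density of a sum of thirteen independent uniform points of $[-\frac12,\frac12]^2$. This is a tensor product B-spline of degree twelve supported in $B(0,9.2)$, and it satisfies
\[
\sum_{u\in\Z^2}\beta(x-u)=1,\qquad\sum_{u\in\Z^2}u\,\beta(x-u)=x.
\]
Each one-dimensional factor is positive inside its support and is a multiple of a twelfth power near the endpoints. Hence $g\coloneqq\beta^{1/4}$ is $C^2$.

For $\sigma=(w,s,z)\in\Z^2\times\Z_{\ge0}\times\Z^2$, let $\psi_\sigma(x)=\beta(x-w)\beta(2^sx-z)$. Let the $\xi_\sigma\in\R^2$ be independent, with density $\varpi(\xi)$ proportional to $(1-|\xi|^2)_+^2$, and note that $\int|\nabla\varpi|^2/\varpi<\infty$. The random map
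\[
X(x)\coloneqq x+\sum_\sigma4^{-s}\psi_\sigma(x)\,\xi_\sigma
\]
is $C^1$ with derivative bounded by $C$. It satisfies $|X(x)-x|\le4/3$ and $\E X(x)=x$.

Now let $x_1,\ldots,x_N\in\Omega$. For a nonempty set $J$ of indices, let $\diam J$ be the diameter of the corresponding points, and let $\gap J$ be their distance to the union of $\Delta$ and the remaining points. Put
\[
\lambda_J\coloneqq\min\big\{1,\ (2-\diam J)_+,\ (\gap J/1000-1)_+\big\}.
\]
We call $J$ an \emph{island} if $\lambda_J>0$. Distinct islands are disjoint and more than $1000$ apart. The rounding has three steps.
\begin{enumerate}
\item \textbf{Erase} each island $J$ independently, with probability $\sin^2(\pi\lambda_J/2)$.
\item \textbf{Round} each remaining $x_i$ to a point $Y_i\in\Z^2$. Given $X$, the $Y_i$ are independent, and $Y_i=u$ with probability $\beta(X(x_i)-u)$.
\item \textbf{Drop} those $Y_i$ with $h(Y_i)\le12$, and output the multiset of the others.
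\end{enumerate}
We have $|Y_i-x_i|<10.6$ and $\E Y_i=x_i$. Points of $\Delta$ do not affect the law of the output.

\begin{definition}
For a diagram $D$, let $P_k^D$ be the law of the output for $2^{-k}D$, viewed as a function on the countable set of finite multisets in $\Z^2$. Define
\[
\Gamma(D)\coloneqq\Big(2^k\big(\sqrt{P_k^D}-\mathbf 1_{\{\emptyset\}}\big)\Big)_{k\in\Z}.
\]
\end{definition}

When $k$ is very negative all points are erased, and when $k$ is large all points are dropped. Thus $\Gamma(D)$ is a finitely supported element of an $\ell_2$ space.

\subsection{Stability}
Call a node $(k,z)$ \emph{busy} for $x=(x_i)\in\Omega^N$ if $T_{k,z}\ge1/2$, or if $B(z,3000\cdot2^k)$ contains an $x_i$ with $2^k\le h(x_i)\le3000\cdot2^k$. There are at most $CN$ nodes of the second kind, so Lemma~\ref{lem:counting} gives
\begin{equation}\label{eq:busy}
\sum_{k\in\Z}\cB_k(x)\le CN,\qquad\text{where}\quad\cB_k(x)\coloneqq\sum_{z\,:\,(k,z)\text{ busy}}(1+T_{k,z})^{8/9}.
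\end{equation}

\begin{lemma}\label{lem:fisher}
Let $x_i(t)\in\Omega$ move with constant velocities $|v_i|\le1$ for $t\in[0,b]$, and let $P_t$ be the law of the output. Then
\[
\|\sqrt{P_b}-\sqrt{P_0}\|_2\le C\int_0^b\cB_0(x(t))^{1/2}\,dt.
\]
\end{lemma}

\begin{proof}
There are finitely many possible outputs, and their probabilities are Lipschitz in $t$. We will show that for almost every $t$ and every function $\phi$ of the output,
\begin{equation}\label{eq:score}
\Big|\frac d{dt}\E\phi\Big|\le C\,\cB_0^{1/2}\,(\E\phi^2)^{1/2}.
\end{equation}
Taking $\phi=\dot P_t/P_t$ on $\{P_t>0\}$ then gives $\sum\dot P_t^2/P_t\le C\cB_0$. The derivative $\dot P_t$ vanishes almost everywhere on $\{P_t=0\}$, so the lemma follows by integrating the derivative of $\sqrt{P_t+\epsilon}$ and letting $\epsilon\to0$.

Fix a time at which all the $\lambda_J$ are differentiable. Suppose that $h(x_i)>1$ and that $x_i$ has positive probability of not being erased. We claim that $(0,w)$ is busy whenever $|w-x_i|\le10$. If not, then $h(x_i)>2001$ and no point has distance in $(1/2,2001]$ from $x_i$. The points of $B(x_i,1/2)$ would then form an island with $\lambda_J=1$, a contradiction.\medskip

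\emph{Step 1: the erasures.} The variation of the erasure probabilities contributes $\E[\phi Z]$ to the derivative, where $Z$ is the logarithmic derivative of the probability of the erasure pattern. By independence,
\[
\E Z^2=\pi^2\sum_{J\,:\,0<\lambda_J<1}\dot\lambda_J^2\le C\cB_0.
\]
Here we used that each such island is next to a busy node, and that distinct islands give distinct nodes. It remains to prove \eqref{eq:score} conditionally on an erasure pattern of positive probability.\medskip

\emph{Step 2: splitting the velocity.} Let $I$ be the set of unerased indices with $h(x_i)>1$. The other unerased points are dropped at all nearby times. Put $X_i=X(x_i)$, and let $V_i$ be its velocity, so that $|V_i|\le C$. The conditional expectation of $\phi$ given $X$ is
\[
H\big((X_i)_{i\in I}\big)=\sum_y\phi(y)\prod_{i\in I}\beta(X_i-y_i),
\]
where $\phi(y)$ is symmetric in the $y_i$. We must estimate $\E\sum_i\nabla_iH\cdot V_i$.

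For $w\in\Z^2$, choose $s(w)\ge0$ with $2^{s(w)}\le(1+T_{0,w})^{1/9}<2^{s(w)+1}$. From now on, $\sigma$ ranges over the indices $(w,s(w),z)$ for which $M_\sigma\coloneqq\sum_{i\in I}\psi_\sigma(x_i)$ is positive. All the corresponding nodes $(0,w)$ are busy, and $\sum_\sigma\psi_\sigma(x_i)=1$ for $i\in I$. Define
\[
\overline V_\sigma\coloneqq\frac1{M_\sigma}\sum_{i\in I}\psi_\sigma(x_i)V_i,\qquad a_{ii'}\coloneqq\sum_\sigma\frac{\psi_\sigma(x_i)\psi_\sigma(x_{i'})}{M_\sigma}.
\]
The matrix $(a_{ii'})$ is symmetric with row sums $1$, and
\begin{equation}\label{eq:split}
V_i=\sum_\sigma\psi_\sigma(x_i)\overline V_\sigma+\sum_{i'}a_{ii'}(V_i-V_{i'}).
\end{equation}
The first part will be absorbed by the randomness of $X$. The second will be small because the output is unlabelled.\medskip

\emph{Step 3: the averaged part.} We have $\sum_i\psi_\sigma(x_i)\nabla_iH=4^s\nabla_{\xi_\sigma}H$. After integration by parts in $\xi_\sigma$, the first part of \eqref{eq:split} contributes $\E[\phi\sum_\sigma Z_\sigma]$, where
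\[
Z_\sigma\coloneqq-4^s\big(\operatorname{div}_{\xi_\sigma}\overline V_\sigma+\overline V_\sigma\cdot\nabla\log\varpi(\xi_\sigma)\big).
\]
The vector $\overline V_\sigma$ and its derivative in $\xi_\sigma$ are bounded by $C$. Thus $Z_\sigma$ has mean zero and $L_2$ norm at most $C4^s$. Let $Z_w$ be the sum of the at most $C4^{s(w)}$ variables $Z_\sigma$ with first index $w$. It depends only on those $\xi_{(w',s',z')}$ with $|w-w'|<20$, so $Z_w$ and $Z_{w'}$ are independent when $|w-w'|\ge40$. Therefore
\[
\E\Big(\sum_wZ_w\Big)^2\le C\sum_w\E Z_w^2\le C\sum_w2^{8s(w)}\le C\cB_0.
\]

\emph{Step 4: the remaining part.} Condition on $X$. The second part of \eqref{eq:split} contributes
\[
\sum_{i<i'}a_{ii'}(\nabla_iH-\nabla_{i'}H)\cdot(V_i-V_{i'}).
\]
Fix $i<i'$, and let a dot now denote the derivative when $X_i$ and $X_{i'}$ move with velocities $V_i-V_{i'}$ and $V_{i'}-V_i$. By the symmetry of $\phi$, we may replace the factor $\beta(X_i-y_i)\beta(X_{i'}-y_{i'})$ in $H$ by $R=(U_1^4+U_2^4)/2$, where
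\[
U_1=g(X_i-y_i)\,g(X_{i'}-y_{i'}),\qquad U_2=g(X_i-y_{i'})\,g(X_{i'}-y_i).
\]
Both $U_1-U_2$ and $\dot U_1+\dot U_2$ vanish when $X_i=X_{i'}$. Since $g$ is $C^2$, both are bounded by $C|x_i-x_{i'}|$. Hence
\[
|\dot R|=\big|2U_1^3(\dot U_1+\dot U_2)+2(U_2^3-U_1^3)\dot U_2\big|\le C|x_i-x_{i'}|\sqrt R.
\]
Let $Z_{ii'}$ be the symmetric function $\dot R/R$ evaluated at $(Y_i,Y_{i'})$. Then $\dot H=\E[\phi Z_{ii'}]$ and $\E Z_{ii'}=0$. Since $R$ is nonzero for at most $C$ pairs $(y_i,y_{i'})$, we also have $\E Z_{ii'}^2\le C|x_i-x_{i'}|^2$. Disjoint pairs of indices give independent variables. With $Z_{i'i}=Z_{ii'}$, it follows that
\[
\E\Big(\sum_{i<i'}a_{ii'}Z_{ii'}\Big)^2\le\sum_i\Big(\sum_{i'\ne i}a_{ii'}\|Z_{ii'}\|_{L_2}\Big)^2\le C\sum_{i,i'}a_{ii'}|x_i-x_{i'}|^2.
\]
Let $c_w$ attain the minimum in $T_{0,w}$. If $\psi_\sigma$ is positive at $x_i$ and $x_{i'}$, then
\[
|x_i-x_{i'}|^2\le20\cdot2^{-s(w)}\big(|x_i-c_w|+|x_{i'}-c_w|\big).
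\]
Thus $\sum a_{ii'}|x_i-x_{i'}|^2\le40\sum_w2^{-s(w)}T_{0,w}\le C\cB_0$. Applying the Cauchy--Schwarz inequality to the three contributions proves \eqref{eq:score}.
\end{proof}

\subsection{The Two-Sided Estimate}

\begin{theorem}\label{thm:bottleneck}
For all diagrams $D,D'$,
\[
\frac1{1000}W_\infty(D,D')\le\|\Gamma(D)-\Gamma(D')\|_2\le C\sqrt{|D|+|D'|}\;W_\infty(D,D').
\]
\end{theorem}

\begin{proof}
Let $\delta=W_\infty(D,D')>0$, and fix an optimal matching. Let $x(t)$, $t\in[0,1]$, be the linear interpolation between the corresponding lists. Rescaling Lemma~\ref{lem:fisher} gives
\[
4^k\big\|\sqrt{P_k^D}-\sqrt{P_k^{D'}}\big\|_2^2\le C\delta^2\int_0^1\cB_k(x(t))\,dt.
\]
The upper bound follows by summing over $k$ and using \eqref{eq:busy}.

For the lower bound, dilate by a power of two so that $100\le\delta<200$. If $P_0^D$ and $P_0^{D'}$ have disjoint supports, then $\|\Gamma(D)-\Gamma(D')\|_2\ge\sqrt2$, and we are done. Otherwise, fix roundings of $D$ and $D'$ with the same output. Their unerased points can be matched with displacements at most $23$, by pairing points with the same output and sending dropped points to $\Delta$.

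Let $J$ be an erased island of $D$, and let $J'$ be the set of its partners under the optimal matching. The points of $J'$ are more than $800$ away from $\Delta$ and from $D-J$, so they must be erased too. Moreover, $\diam J'<402$ and $\gap J'>600$. An island meeting $J'$ therefore equals $J'$. By symmetry, the optimal matching pairs the erased islands of $D$ with those of $D'$. It must move some erased point by $\delta$, since otherwise we would have a matching of smaller cost. For the corresponding pair $J,J'$, the barycenters differ by at least $\delta-4\ge\delta/2$.

We detect this difference at a larger scale. Let $G=\gap J>1000>5\delta$, so that $|\gap J'-G|\le2\delta<0.4G$. Choose $r=2^l$ with $G/500<r\le G/250$. In units of $r$, the sets $J$ and $J'$ have diameters less than $1$ and gaps between $150$ and $700$. Hence at scale $l$ they meet no island, and their points are neither erased nor dropped.

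Fix $x\in J$, and return to the original units by multiplying the outputs by $r$. The rounded points of $J$ and $J'$ lie within $2+\delta+11r<G/2$ of $x$. All other rounded points are at distance at least $G-\delta-11r>G/2$ from $x$. Let $\phi$ be the barycenter of the output points in $B(x,G/2)$, minus $x$. Then $|\phi|\le G/2$. Since rounding preserves means,
\[
\frac\delta2\le\Big|\sum\phi\,(P_l^D-P_l^{D'})\Big|\le\frac G2\|P_l^D-P_l^{D'}\|_1\le G\,\big\|\sqrt{P_l^D}-\sqrt{P_l^{D'}}\big\|_2.
\]
Multiplying by $r/G>1/500$ completes the proof.
\end{proof}

\section{The Least Distortion of Spaces of Diagrams}
\label{sec:optimal}

We now compare our maps with the lower bounds. Let $M^n$ be the space of $n$-point subsets of $\R^2$ with the minimum-cost matching distance. We use the following theorem.

\begin{theorem}[\cite{GO}]\label{thm:go}
We have $c_1(M^n)=\Omega(\log n)$.
\end{theorem}

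\begin{theorem}\label{thm:optimal}
As $n\to\infty$,
\[
c_2(\cD_n,W_1)=\Theta(\sqrt n),\qquad c_2(\cD_n,W_\infty)=\Theta(\sqrt n),\qquad c_1(\cD_n,W_1)=\Theta(\log n).
\]
For each fixed $1<q<\infty$, we have $c_q(\cD_n,W_1)=\Theta(n^{1-1/\min\{q,2\}})$.
\end{theorem}

\begin{proof}
The upper bounds follow from Theorems~\ref{thm:w1} and~\ref{thm:bottleneck}. For $q>2$, we use that $L_q$ contains $\ell_2$ isometrically.

The lower bounds for $q>1$ are classical arguments. The diagrams $\{(10i+s_i,10)\}_{i=1}^n$, with $s\in[0,1]^n$, form an isometric copy of a cube in $\ell_p^n$ for every $p$. A Lipschitz map from this cube to $L_q$ is differentiable almost everywhere~\cite{BL}. Differentiating a map of distortion $K$ therefore gives a linear embedding of $\ell_p^n$ with distortion at most $K$. We average its norm over the vectors $(\pm1,\ldots,\pm1)$. For $q=2$, the parallelogram identity gives
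\begin{equation}\label{eq:cube}
c_2(\cD_n,W_p)\ge n^{|1/p-1/2|}\qquad(1\le p\le\infty).
\end{equation}
For $p=1$, the fact that $L_q$ has type $\min\{q,2\}$ gives $K\ge C_q^{-1}n^{1-1/\min\{q,2\}}$.

For $q=1$, any finite subset of $M^n$ embeds isometrically into $(\cD_n,W_1)$ by a translation far from $\Delta$. By the standard ultraproduct argument, the $L_1$-distortion of a separable metric space is the supremum of the $L_1$-distortions of its finite subsets. Thus $c_1(M^n)\le c_1(\cD_n,W_1)$, and Theorem~\ref{thm:go} applies.
\end{proof}

The last inequality also answers Indyk's question~\cite[Problem 2.17]{MN}.

\begin{corollary}\label{cor:indyk}
We have $c_1(M^n)=\Theta(\log n)$.
\end{corollary}

For the remaining exponents we have the following bounds, which do not match \eqref{eq:cube}.

\begin{proposition}\label{prop:intermediate}
Let $n\ge2$. Then
\[
c_2(\cD_n,W_p)\le\begin{cases}C\sqrt n\,(\log n)^{1/2+1/p}&1<p\le2,\\C\min\{n^{1-1/p}\log n,\ n^{1/2+1/p}\}&2\le p<\infty.\end{cases}
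\]
\end{proposition}

\begin{proof}
Regard the coordinates $F_{j,\alpha}$ as Lipschitz functions on $\Omega^{2n}$, and let $b_{j,\alpha,i}=|\nabla_{x_i}F_{j,\alpha}|$, which is defined almost everywhere. Proposition~\ref{prop:upper} gives $\sum_{j,\alpha}b_{j,\alpha,i}\le C\log n$. If every point moves by at most $\epsilon$, then every profile changes by at most $2\epsilon$, by the argument for Lemma~\ref{lem:profile}(1). Hence \eqref{eq:mass} and \eqref{eq:local1} give $\sum_ib_{j,\alpha,i}\le Cm_j$. For velocities $v_i$, H\"older's inequality yields
\[
\sum_{j,\alpha}m_j^{1-p}\Big(\sum_ib_{j,\alpha,i}|v_i|\Big)^p\le C\sum_{j,\alpha,i}b_{j,\alpha,i}|v_i|^p\le C\log n\sum_i|v_i|^p\qquad(1<p\le2).
\]
As $\Omega^{2n}$ is convex, the map $F^{(p)}=(m_j^{1/p-1}F_j)_j$ is $C(\log n)^{1/p}$-Lipschitz from $(\cD_n,W_p)$ to $\ell_p$, and hence to $\ell_2$. In the other direction, $m_j^{-1/2}\le m_j^{1/p-1}$, and only $C\log n$ of the $F_j$ are nonzero. Propositions~\ref{prop:sparse} and~\ref{prop:lower} therefore give
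\[
W_p\le W_1\le C\sum_j\sqrt{n/m_j}\,\|F_j(D)-F_j(D')\|_2\le C\sqrt{n\log n}\,\|F^{(p)}(D)-F^{(p)}(D')\|_2.
\]
For $p\ge2$, use $W_p\le W_2\le(2n)^{1/2-1/p}W_p$ and $W_\infty\le W_p\le(2n)^{1/p}W_\infty$.
\end{proof}

\section{Signatures of Paths of Persistence Diagrams}
\label{sec:paths}

We return to time-varying diagrams. For a continuous path $\alpha:[0,1]\to V$ of bounded variation in a Hilbert space, the signature is
\[
S(\alpha)=(1,S_1(\alpha),S_2(\alpha),\ldots),\qquad S_m(\alpha)=\int_{t_1<\cdots<t_m}d\alpha(t_1)\otimes\cdots\otimes d\alpha(t_m).
\]
It lies in the Hilbert sum of the spaces $V^{\otimes m}$, and $\|S_m(\alpha)\|\le\ell^m/m!$ when $\alpha$ has length $\ell$~\cite{LCL}.

Let $\cX_L$ be the set of continuous paths $\gamma:[0,1]\to(\cM,W_1)$ with $W_1(\gamma_0,0)+\mathrm{length}(\gamma)\le L$. We equip it with the uniform distance $d_\infty(\gamma,\gamma')=\sup_tW_1(\gamma_t,\gamma'_t)$. So that the signature retains the starting point and the parametrization, we define $\widehat\gamma:[0,1]\to\R\oplus\ell_2$ by
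\[
\widehat\gamma(t)\coloneqq\begin{cases}(t,\,2t\,\overline\Phi(\gamma_0))&t\le1/2,\\(t,\,\overline\Phi(\gamma_{2t-1}))&t\ge1/2,\end{cases}
\]
and we put $\Sigma(\gamma)\coloneqq S(\widehat\gamma)$.

Following~\cite{CO,GL}, a bounded continuous feature map on $\cX_L$ is \emph{universal} if its linear functionals are dense in $C_b(\cX_L)$ for the strict topology. It is \emph{characteristic} if its integral determines every finite regular Borel measure. Giles~\cite{Giles} proved that, on a metrizable space, a subalgebra of $C_b$ which contains the constants and separates points is strictly dense, and that the strict dual consists of the finite regular Borel measures.

\begin{theorem}\label{thm:signature}
The feature map $\Sigma$ on $(\cX_L,d_\infty)$ is bounded, Lipschitz, injective, universal and characteristic. If $\gamma,\gamma'\in\cX_L$ are $L$-Lipschitz paths in $\cD_n$, then for every $M\ge1$,
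\[
d_\infty(\gamma,\gamma')\le C\sqrt n\,\Big(\frac L{\sqrt M}+(M+1)!\,\|S_{M+1}(\widehat\gamma)-S_{M+1}(\widehat\gamma')\|\Big).
\]
\end{theorem}

\begin{proof}
The paths $\alpha=\widehat\gamma$ and $\alpha'=\widehat\gamma'$ start at $0$ and have length at most $\ell=L+1$. In the submultiplicative norm $\sum_m\|\cdot_m\|$, which dominates the Hilbert norm, their signatures are bounded by $e^\ell$. Integrating by parts in
\[
S(\alpha)-S(\alpha')=\int_0^1S(\alpha|_{[0,t]})\otimes d(\alpha-\alpha')(t)\otimes S(\alpha'|_{[t,1]})
\]
bounds this difference by $(1+2\ell)e^{2\ell}\|\alpha-\alpha'\|_\infty$. Since $\|\alpha-\alpha'\|_\infty\le d_\infty(\gamma,\gamma')$, the map $\Sigma$ is Lipschitz.

Let $y$ be the $\ell_2$ component of $\alpha-\alpha'$. Consider the component of $S_{M+1}(\alpha)-S_{M+1}(\alpha')$ with $a$ time factors, then one $\ell_2$ factor, then $M-a$ time factors. It equals
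\begin{equation}\label{eq:bernstein}
\frac1{M!}\int_0^1\binom Ma t^a(1-t)^{M-a}\,dy(t).
\end{equation}
If the signatures agree, then $dy$ annihilates all polynomials. Hence $y=0$, and $\gamma=\gamma'$ by Corollary~\ref{cor:measures}. By the shuffle identity~\cite{LCL}, the functionals of $\Sigma$ given by finite sums of elementary tensors form an algebra. It contains the constants and separates points, so Giles' theorem shows that $\Sigma$ is universal and characteristic.

For the last assertion, $y$ is $4L$-Lipschitz. Fix $t_0$, and let $p(t)$ be the probability that a binomial variable with parameters $(M,t)$ is at most $Mt_0$. Chebyshev's inequality gives $\int_0^1|p-\mathbf 1_{[0,t_0]}|\,dt\le2/\sqrt M$. Summing \eqref{eq:bernstein} over $a\le Mt_0$, we obtain
\[
\|y(t_0)\|\le\frac{8L}{\sqrt M}+\Big\|\int_0^1p\,dy\Big\|\le\frac{8L}{\sqrt M}+(M+1)!\,\|S_{M+1}(\alpha)-S_{M+1}(\alpha')\|.
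\]
Corollary~\ref{cor:measures} converts this into the stated bound.
\end{proof}

\section{Conclusion}

We have shown that the cost of representing diagrams with at most $n$ points in a Hilbert space is a factor of order $\sqrt n$, for both the $1$-Wasserstein and the bottleneck distance. In each case one map attains this order for all $n$ at once. Two questions remain.

\begin{itemize}
\item \textbf{Intermediate exponents.} Is $c_2(\cD_n,W_p)$ of order $n^{|1/p-1/2|}$, up to subpolynomial factors, for every $p$? We have proved this only at $p=1$ and $p=\infty$. By comparison of norms, a subpolynomial bound for $W_2$ would settle all cases.

\item \textbf{Computation.} The map $\Phi$ is explicit and sparse, but we have not optimized its constants or tested it on data. The map $\Gamma$ may have exponentially many nonzero coordinates. Is there a sparse map of distortion $O(\sqrt n)$ for the bottleneck distance?
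\end{itemize}

\appendix

\section{Notation}

\begin{center}
\begin{tabular}{ll}\toprule
$\Omega,\ \Delta,\ h$ & half-plane, its boundary, and the height above the boundary\\
$\cD_n,\ \cM$ & diagrams with at most $n$ points; measures of finite total persistence\\
$\varphi_{k,z},\ T_{k,z}$ & hat function and dispersion at a node\\
$m_j,\ \rho_j$ & the mass $(3/2)^j$ and the profile\\
$\omega_k,\ \eta_{j,k},\ \pi_{k,l}$ & weights of a scale, a mass level, and a pair of consecutive scales\\
$F,\ \Phi,\ \overline\Phi$ & feature maps for $W_1$\\
$P_k^D,\ \Gamma$ & law of the random rounding; feature map for $W_\infty$\\
$S,\ \Sigma$ & path signature; feature map for paths of diagrams\\\bottomrule
\end{tabular}
\end{center}

\section{Counting Nodes of Large Dispersion}
\label{apx:counting}

\begin{proof}[Proof of Lemma~\ref{lem:counting}]
Let $n=|D|$. We use the standard one-third trick. For each $e\in\{0,1/3\}^2$, the squares $2^k([0,1)^2+u+(-1)^ke)$, with $k\in\Z$ and $u\in\Z^2$, form a nested dyadic grid. Every ball lies in a square of one of these four grids whose side is at most six times its diameter. Assign such a square to each ball $B(z,3000\cdot2^k)$. A square is assigned to at most $C$ nodes. It therefore suffices to prove, for one grid, that at most $Cn/t$ squares $Q$ satisfy $T_Q\ge t$, where
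\[
T_Q\coloneqq\frac1{\mathrm{side}(Q)}\min_c\sum_{x\in D\cap Q}|x-c|.
\]

In each square, choose a child containing the largest number of points, and let $t_Q$ be the number of points in the other three children. We claim that for every $t>0$,
\begin{equation}\label{eq:weak}
\#\{Q\,:\,t_Q\ge t\}\le3n/t.
\end{equation}
The distinct sets $D\cap Q$ with at least $t/3$ points form a finite forest under inclusion. Its leaves are disjoint, so there are at most $3n/t$ of them. If $t_Q\ge t$, then two children of $Q$ contain at least $t/3$ points each. In this case $D\cap Q$ is a branching vertex of the forest, and it determines $Q$. A forest has no more branching vertices than leaves, which proves \eqref{eq:weak}.

For an occupied square $Q$, let $c_Q$ be the point of $D$ reached by following the chosen children, and let $S_Q=\sum_{x\in D\cap Q}|x-c_Q|$. By the triangle inequality, $S_Q$ is at most $\sqrt2\,\mathrm{side}(Q)\,t_Q$ plus the sum of the $S_{Q'}$ over the children $Q'$. Since $S_Q=0$ for all sufficiently small squares, iteration gives
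\[
T_Q\le\sqrt2\sum_{s\ge0}2^{-s}\sum_{Q'\prec_sQ}t_{Q'},
\]
where $Q'\prec_sQ$ ranges over the $4^s$ descendants $s$ generations below $Q$.

Suppose $T_Q\ge t$. Then for some $s$, the inner sum is at least $L_s\coloneqq2^{s/2}t/5$. The descendants with $t_{Q'}<4^{-s}L_s/2$ contribute less than half of $L_s$, so
\[
\sum_{Q'\prec_sQ}\min\{t_{Q'},L_s\}\,\mathbf 1\{t_{Q'}\ge4^{-s}L_s/2\}\ge L_s/2.
\]
Splitting into dyadic ranges of $t_{Q'}$ and using \eqref{eq:weak}, the sum of the same terms over the whole grid is at most $Cn(s+1)$. Each $Q'$ has just one ancestor $s$ generations above it. Hence the number of squares with $T_Q\ge t$ is at most $\sum_sCn(s+1)/L_s\le Cn/t$.
\end{proof}

\end{document}
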